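\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint,stmaryrd}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Iq}{\mathcal{A}_Q}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\de}{\partial}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\pt}[1]{\left\llbracket #1\right\rrbracket}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\title[Semicontinuity of $Q$-functionals]
{A short proof of the semicontinuity theorem for multiple valued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

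\begin{document}

\begin{abstract}
We give a short proof of the theorem of De Lellis, Focardi and Spadaro that
quasiconvexity characterizes the lower semicontinuous integrals of Almgren's
$Q$-valued functions. The test map for quasiconvexity is obtained from a single
Lipschitz extension. We also show that for $p=1$ weak convergence has to be taken
in its usual sense: the statement is false if the gradients are merely bounded in $L^1$.
\end{abstract}

\maketitle

\section{Introduction}

Almgren \cite{Alm} introduced maps with values in the space $\Iq=\Iq(\R^n)$ of
unordered $Q$-tuples in order to study the branching of area-minimizing currents.
His theory rests on the Dirichlet energy. Mattila \cite{Mat} proved the lower
semicontinuity of a larger class of quadratic energies, and De Lellis, Focardi and
Spadaro \cite{DFS} then treated all continuous integrands. They found the notion of
quasiconvexity for which the theorems of Morrey \cite{Mor} and of Acerbi and Fusco
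\cite{AF} extend to $Q$-valued maps. Later work deals with manifold targets \cite{FS}
and with certain lower semicontinuous integrands \cite{DGDR}. For single valued maps,
simplified proofs can be found in \cite{Kal} and \cite{FMa}.

The argument of \cite{DFS} modifies a weakly converging sequence three times.
The sequence is first made equi-integrable, as in \cite{FMP}, by means of Lipschitz
truncation and the biting lemma. It is then retracted onto a small ball of $\Iq$, so
that it splits and can be blown up. Finally, its boundary values are corrected by
slicing and an interpolation lemma. In this note we show that one Lipschitz
extension does the work of all three steps.

\subsection{Quasiconvexity and lower semicontinuity}
The basic notions on $Q$-valued maps are recalled in Subsection~\ref{ss:sob}.
Throughout, $\Omega\subset\R^m$ is open and bounded, $|E|$ is the Lebesgue measure
of $E$, $C_r(x):=x+[-r/2,r/2]^m$ and $C_1:=C_1(0)$.

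A \emph{$Q$-integrand} is a real function $f(x,a,A)$ on
$\Omega\times(\R^n)^Q\times(\R^{n\times m})^Q$ whose value does not change when one
permutation is applied to the $Q$ entries of both $a$ and $A$. Its energy is
\[
F(u):=\int_\Omega f(x,u,Du)\,dx .
\]
An \emph{affine map centered at $x_0$} is a $Q$-valued map of the form
\begin{equation}\label{e:T}
T=\sum_{j=1}^J T^j,\qquad T^j(x)=q_j\pt{a_j+L_j(x-x_0)},\qquad
a_i\neq a_j\ \text{ for } i\neq j .
\end{equation}
We write $\ba$ and $\bL$ for the $Q$-tuples which list $a_1,\dots,a_J$ and
$L_1,\dots,L_J$ with multiplicities $q_1,\dots,q_J$. Note that $\Lip(T)\le|\bL|$.
A \emph{competitor} for $T$ on $C_r(x_0)$ is a family of Lipschitz maps
$w^j:C_r(x_0)\to\cA_{q_j}$, $1\le j\le J$, with $w^j=T^j$ on $\de C_r(x_0)$.

\begin{definition}[Quasiconvexity, \cite{DFS}]\label{d:qc}
The function $f(x_0,\cdot,\cdot)$ is \emph{quasiconvex} if
\begin{equation}\label{e:qc}
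f(x_0,\ba,\bL)\le\fint_{C_1}f\big(x_0,\ba,Dw^1(y),\dots,Dw^J(y)\big)\,dy
\end{equation}
for all affine maps centered at $0$ and all their competitors $(w^j)$ on $C_1$.
\end{definition}

The same inequality then holds on any cube $C_r(x_0)$, for affine maps centered at
$x_0$: apply \eqref{e:qc} to the maps
$y\mapsto\sum_i\pt{a_j+r^{-1}(w^j_i(x_0+ry)-a_j)}$.

We prove \cite[Theorem 0.2]{DFS} in the following form.

\begin{theorem}\label{t:main}
Let $1\le p<\infty$ and let $f$ be a continuous $Q$-integrand.
\begin{itemize}
\item[(a)] Suppose that $f(x,\cdot,\cdot)$ is quasiconvex for all $x\in\Omega$ and
that, for some $C,q\ge0$,
\begin{equation}\label{e:growth}
0\le f(x,a,A)\le C\,(1+|a|^q+|A|^p).
\end{equation}
Then $F(u)\le\liminf_kF(u_k)$ whenever $u_k\weak u$ in $W^{1,p}(\Omega,\Iq)$.
\item[(b)] If $F:W^{1,\infty}(\Omega,\Iq)\to\R$ is weakly$^*$ lower semicontinuous,
then $f(x,\cdot,\cdot)$ is quasiconvex for all $x\in\Omega$.
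\end{itemize}
\end{theorem}

In \cite{DFS} the exponent $q$ is tied to the Sobolev embedding, whereas here it is
arbitrary. Part (b) needs no growth condition. The finiteness of $F$, tacit in
\cite{DFS}, excludes degenerate cases such as $F\equiv+\infty$.

\begin{remark}\label{r:p1}
By $u_k\weak u$ we mean that $\cG(u_k,u)\to0$ in $L^p$ and that $(|Du_k|)$ is
relatively weakly compact in $L^p$, that is, bounded if $p>1$ and equi-integrable if
$p=1$. For $p>1$ this is the definition of \cite{DFS}. For $p=Q=1$ it is the usual
weak convergence in $W^{1,1}$. The definition in \cite{DFS} asks only for boundedness
also when $p=1$. With that reading the case $p=1$ of (a) is false, as we show in
Appendix~\ref{a:p1}. (The proof in \cite{DFS} uses the $L^p$ bound for the maximal
operator, which requires $p>1$.)
\end{remark}

\subsection{The method}
On a small cube we keep $u_k$ only at those points where the maximal function of
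$|Du_k|$ is at most of order $\lambda$, where $u_k$ is close to the tangent map $T$ of
$u$, and which are not too near the boundary. On the boundary we prescribe $T$. These
data are $3\lambda$-Lipschitz. Their Lipschitz extension has the right boundary values,
and it splits into a competitor because its oscillation is small. Quasiconvexity then
gives a pointwise inequality, which we integrate with Fatou's lemma. The level
$\lambda$ stays fixed until the last step, so only bounded gradients enter the local
argument.

Besides the three modifications described above, this removes the $L^p$
differentiability lemma, the Sobolev embedding and the differentiation of limit
measures used in \cite{DFS}. Nothing is assumed in their place: the proof relies only
on the basic facts (F1)--(F4) below, on which \cite{DFS} relies as well.

The ingredients have a long history. Truncation by the maximal function was brought
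into semicontinuity theory in \cite{AF}. Localizing at a point of differentiability is
the idea of Fonseca and M\"uller \cite{FM}, and Ambrosio \cite{Amb} combined the two
for $SBV$ functions. The choice of a good truncation level by averaging appears, for
instance, in \cite{DMS}. Part (b) is proved by Morrey's periodic construction, as in
\cite{DFS}. The contribution of this note is the arrangement in which one extension
suffices, together with the example for $p=1$.

Section~\ref{s:prel} contains the background and two short lemmas, and
Section~\ref{s:proof} the proof of Theorem~\ref{t:main}. The appendix serves only to
justify Remark~\ref{r:p1}.

\section{$Q$-valued functions}\label{s:prel}

\subsection{Sobolev $Q$-valued functions}\label{ss:sob}
We use the language of \cite{DS}. The elements of $\Iq$ are the sums
$\sum_{i=1}^Q\pt{P_i}$ of $Q$ Dirac masses in $\R^n$, and their distance is
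\[
\cG\Big(\sum_i\pt{P_i},\sum_i\pt{S_i}\Big)
:=\min_\sigma\Big(\sum_i|P_i-S_{\sigma(i)}|^2\Big)^{1/2},
\]
where $\sigma$ ranges over the permutations. A measurable map $u=\sum_i\pt{u_i}$
belongs to $W^{1,p}(\Omega,\Iq)$ if the functions $\cG(u,S)$, $S\in\Iq$, lie in
$W^{1,p}(\Omega)$ and their gradients have a common majorant in $L^p$. Of weak$^*$
convergence in $W^{1,\infty}$ we need only that it holds for uniformly converging
sequences with bounded Lipschitz constants.

The map $u$ is \emph{approximately differentiable} at $x_0$ if there is $T$ as in
\eqref{e:T} such that $T(x_0)=u(x_0)$ and $\cG(u(x),T(x))=o(|x-x_0|)$ along a set of
density one at $x_0$. In particular,
\begin{equation}\label{e:apdiff}
\big|C_r(x_0)\cap\{\cG(u,T)>\delta r\}\big|=o(r^m)\quad\text{as }r\downarrow0,
\text{ for every }\delta>0 .
\end{equation}
Such a $T$ is unique. The pair $(u(x_0),Du(x_0))$ stands for $(\ba,\bL)$, both in the
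argument of $f$ and in the Euclidean norms $|u(x_0)|$, $|Du(x_0)|$.
We quote two results.
\begin{itemize}
\item[(F1)] Lipschitz $Q$-valued maps are differentiable a.e. Every
$u\in W^{1,p}(\Omega,\Iq)$ is approximately differentiable a.e., with $|Du|\in L^p$
(see \cite[Theorem 1.13 and Corollary 2.7]{DS}).
\item[(F2)] A $\lambda$-Lipschitz map from any subset of $\R^m$ into $\Iq$ has a
$c_0\lambda$-Lipschitz extension to $\R^m$, where $c_0\ge1$ depends only on $m,n,Q$
(see \cite[Theorem 1.7]{DS}).
\end{itemize}
The definition of the differential gives $|D\,\cG(u,S)|\le|Du|$ a.e.\ for each
$S\in\Iq$, and $|Dw|\le\sqrt m\,\Lip(w)$ a.e.\ for Lipschitz $w$. By the uniqueness of
$T$ at density points,
\begin{equation}\label{e:local}
f(x,u,Du)=f(x,w,Dw)\quad\text{a.e.\ on }\{u=w\}.
\end{equation}

\subsection{Lipschitz bounds on large sets}
Let $M$ be the Hardy--Littlewood maximal operator, acting on functions extended by zero
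outside $\Omega$. We need two classical facts about real valued functions.
\begin{itemize}
\item[(F3)] $\|Mh\|_{L^p}\le c(m,p)\|h\|_{L^p}$ for $p>1$, and
$t\,|\{Mh>t\}|\le c(m)\int_{\{|h|>t/2\}}|h|$ for $t>0$
(see \cite[Chapter I, \S1]{St}).
\item[(F4)] If $v\in W^{1,1}(\Omega)$, then
$|v(x)-v(y)|\le c_1|x-y|\,\big(M|Dv|(x)+M|Dv|(y)\big)$ for all $x,y$ outside a null
set such that $B_{2|x-y|}(x)\subset\Omega$, where $c_1=c_1(m)$ (see \cite{AF,BH}).
\end{itemize}

\begin{lemma}\label{l:good}
If $u_k\weak u$ in $W^{1,p}(\Omega,\Iq)$, there are measurable functions
$g_k:\Omega\to[0,\infty]$ such that:
\begin{itemize}
\item[(i)] $u_k$ is $\lambda$-Lipschitz on $C_r(x_0)\cap\{g_k\le\lambda\}$ whenever
$\lambda>0$ and $B_{3\sqrt m\,r}(x_0)\subset\Omega$;
\item[(ii)] the function $\beta(\lambda):=\liminf_k\lambda^p\,|\{g_k>\lambda\}|$
satisfies $\liminf_{\lambda\to\infty}\beta(\lambda)=0$.
\end{itemize}
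\end{lemma}

\begin{proof}
Apply (F4) to $\cG(u_k,S)$ for all $S$ in a countable dense subset of $\Iq$. Set
$g_k:=\infty$ on the union of the exceptional null sets and $g_k:=2c_1M|Du_k|$
elsewhere. Then (i) follows from $|D\,\cG(u_k,S)|\le|Du_k|$ and
\[
\cG(u_k(x),u_k(y))=\sup_S\big|\cG(u_k(x),S)-\cG(u_k(y),S)\big| .
\]
If $p>1$, Fatou's lemma and (F3) give
\[
\int_1^\infty\beta(\lambda)\,\frac{d\lambda}{\lambda}
\le\liminf_k\int_0^\infty\lambda^{p-1}|\{g_k>\lambda\}|\,d\lambda
=\frac1p\liminf_k\int_\Omega g_k^p<\infty ,
\]
and (ii) follows because $\int_1^\infty d\lambda/\lambda=\infty$. If $p=1$, (F3) gives
$\beta(\lambda)\le c\,\sup_k\int_{\{|Du_k|>\lambda/(4c_1)\}}|Du_k|$, which tends to
$0$ by equi-integrability.
\end{proof}

\subsection{Lipschitz maps on small cubes}
On a small cube a Lipschitz map splits, by the argument of
\cite[Proposition 1.6]{DS}, and the first two variables of $f$ can be frozen.

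\begin{lemma}\label{l:small}
Let $f$ be a continuous $Q$-integrand, $T$ an affine map centered at $x_0\in\Omega$ and
$\Lambda\ge|\bL|$. There are $r_0>0$ and a function $\omega\ge0$, with $\omega(r)\to0$
as $r\downarrow0$, such that the following holds for $r<r_0$.
\begin{itemize}
\item[(i)] Every $\Lambda$-Lipschitz map $w:C_r(x_0)\to\Iq$ with $w=T$ on
$\de C_r(x_0)$ is the sum of $\Lambda$-Lipschitz maps $w^j$ which form a competitor
for $T$.
\item[(ii)] If $\Lambda$-Lipschitz maps $w^j$ form a competitor for $T$ on $C_r(x_0)$
and $w=\sum_jw^j$, then
\[
\big|f(x,w,Dw)-f(x_0,\ba,Dw^1,\dots,Dw^J)\big|\le\omega(r)
\quad\text{a.e.\ in }C_r(x_0).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Put $s:=2\sqrt m\,\Lambda r$. Choose $r_0$ so that $C_{r_0}(x_0)\subset\Omega$ and, for
$r<r_0$, the closed balls $\overline B_s(a_j)$ are more than $2s$ apart.

(i) Comparison with a boundary point gives $\cG(w(x),T(x_0))\le s$ for all $x$. Hence
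exactly $q_j$ points of $w(x)$, counted with multiplicity, lie in $\overline B_s(a_j)$.
They define $w^j(x)$, and $w^j=T^j$ on the boundary. Since $\cG(w(x),w(y))\le2s$, an
optimal pairing of $w(x)$ with $w(y)$ never joins different balls. Therefore
$\cG(w^j(x),w^j(y))\le\cG(w(x),w(y))$.

(ii) By the same comparison, the points of $w^j(x)$ lie in $\overline B_s(a_j)$. These
balls are disjoint, so $(w,Dw)$ is obtained a.e.\ by listing the values and the
differentials of $w^1,\dots,w^J$ one after the other. Since
$|Dw^j|\le\sqrt m\,\Lambda$, the estimate follows from the uniform continuity of $f$ on
compact sets.
\end{proof}

\section{Quasiconvexity and lower semicontinuity}\label{s:proof}

\subsection{Sufficiency of quasiconvexity}
Let $f$, $u_k$ and $u$ be as in Theorem~\ref{t:main}(a). Pass to a subsequence along
which $F(u_k)$ tends to the lower limit, and let $g_k$ and $\beta$ be given by
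Lemma~\ref{l:good} for this subsequence. Set $K:=C\big(1+(3\sqrt m\,c_0)^p\big)$.
For $\lambda\ge1$, let $\Omega_\lambda$ be the set of points where $u$ is approximately
differentiable and $1+|u|^q+|Du|^p\le\lambda^p$, and define
\[
h_k:=f(\cdot,u_k,Du_k)+K\lambda^p\chi_{\{g_k>\lambda\}}\quad\text{in }\Omega,
\qquad h_k:=0\quad\text{outside }\Omega .
\]

\begin{claim}
For every $x_0\in\Omega_\lambda$,
\begin{equation}\label{e:claim}
f\big(x_0,u(x_0),Du(x_0)\big)\le
\liminf_{r\downarrow0}\,\liminf_{k\to\infty}\fint_{C_r(x_0)}h_k .
\end{equation}
\end{claim}

The claim implies (a). Indeed, $h_k\ge0$, and by Tonelli's theorem
$\int_{\R^m}\big(\fint_{C_r(x_0)}h_k\big)\,dx_0=\int_\Omega h_k$ for every $r$.
Integrating \eqref{e:claim} and using Fatou's lemma twice, first along a sequence of
radii and then in $k$, we obtain
\[
\int_{\Omega_\lambda}f(x,u,Du)\le\liminf_{k\to\infty}\int_\Omega h_k
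=\lim_{k\to\infty}F(u_k)+K\beta(\lambda).
\]
Now let $\lambda\uparrow\infty$ along a sequence with $\beta(\lambda)\to0$. By (F1) the
sets $\Omega_\lambda$ increase to almost all of $\Omega$, so the left hand side tends
to $F(u)$.

\begin{proof}[Proof of the Claim]
All cubes are centered at $x_0$. Let $T$ be the affine map which approximates $u$ at
$x_0$, so that $\Lip(T)\le|\bL|\le\lambda$. Let $r_0$ and $\omega$ be given by
Lemma~\ref{l:small} with $\Lambda:=3c_0\lambda$; they do not depend on $k$. Fix
$\delta\in(0,1)$ and $r<r_0$ with $B_{3\sqrt m\,r}(x_0)\subset\Omega$, and consider
\[
E:=\big\{x\in C_{(1-\delta)r}\ :\ g_k(x)\le\lambda,\ \
\cG(u_k(x),T(x))\le\delta r\big\}.
\]
By Lemma~\ref{l:good}(i), $u_k$ is $\lambda$-Lipschitz on $E$. If $x\in E$ and
$y\in\de C_r$, then $|x-y|\ge\delta r/2$, and so
\[
\cG(u_k(x),T(y))\le\delta r+\lambda|x-y|\le3\lambda|x-y| .
\]
Thus the map equal to $u_k$ on $E$ and to $T$ on $\de C_r$ is $3\lambda$-Lipschitz.
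By (F2) it has a $\Lambda$-Lipschitz extension $w$ to $C_r$, and by
Lemma~\ref{l:small}(i) we have $w=\sum_jw^j$ for a competitor $(w^j)$.

We estimate $f(x_0,\ba,Dw^1,\dots,Dw^J)$. Almost everywhere on $E$ it is at most
$f(x,u_k,Du_k)+\omega(r)$, by Lemma~\ref{l:small}(ii) and \eqref{e:local}. Almost
everywhere on $C_r\setminus E$ it is at most $K\lambda^p$, by \eqref{e:growth}, because
$1+|\ba|^q\le\lambda^p$ and $|Dw|\le\sqrt m\,\Lambda$. Quasiconvexity therefore gives
\begin{equation}\label{e:test}
r^mf(x_0,\ba,\bL)\le\int_Ef(x,u_k,Du_k)+r^m\omega(r)+K\lambda^p\,|C_r\setminus E| .
\end{equation}
By the definition of $E$ and the triangle inequality,
\begin{align*}
|C_r\setminus E|\le{}&\big|C_r\cap\{g_k>\lambda\}\big|+m\delta r^m\\
&+\big|\{\cG(u_k,u)>\delta r/2\}\big|+\big|C_r\cap\{\cG(u,T)>\delta r/2\}\big| .
\end{align*}
The third term tends to $0$ as $k\to\infty$, since $u_k\to u$ in measure. The fourth
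does not depend on $k$ and is $o(r^m)$ by \eqref{e:apdiff}. Insert this bound in
\eqref{e:test}, divide by $r^m$, and let first $k\to\infty$ and then $r\downarrow0$.
As $f\ge0$, we get
\[
f(x_0,\ba,\bL)\le\liminf_{r\downarrow0}\,\liminf_{k\to\infty}\fint_{C_r}h_k
+K\lambda^pm\delta .
\]
Since $\delta$ is arbitrary, \eqref{e:claim} follows.
\end{proof}

\subsection{Necessity of quasiconvexity}
Fix $x_0\in\Omega$, and let $\ba$, $\bL$ and $(w^j)$ be as in Definition~\ref{d:qc}.
Let $T$ be the affine map \eqref{e:T} with these $\ba$ and $\bL$, centered at $x_0$.
Choose $\Lambda\ge|\bL|$ such that every $w^j$ is $\Lambda$-Lipschitz, take $r_0$ and
$\omega$ from Lemma~\ref{l:small}, and fix $r<r_0$. Divide $C_r(x_0)$ into $k^m$ cubes
$C_\rho(z)$ of side $\rho=r/k$, and on each of them define
\[
v_k^j(z+\rho y):=\sum_{i=1}^{q_j}\pt{a_j+L_j(z-x_0)+\rho\,\big(w^j_i(y)-a_j\big)},
\qquad y\in C_1 .
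\]
Outside $C_r(x_0)$ set $v_k^j:=T^j$. Since $v_k^j=T^j$ on the boundary of each small
cube, the maps $v_k^j$ are $\Lambda$-Lipschitz on $\R^m$ and converge uniformly to
$T^j$. Hence $v_k:=\sum_jv_k^j$ satisfies $F(T)\le\liminf_kF(v_k)$. The contributions
of $\Omega\setminus C_r(x_0)$ are equal and finite, so
\[
\fint_{C_r(x_0)}f(x,T,DT)\le\liminf_{k\to\infty}\fint_{C_r(x_0)}f(x,v_k,Dv_k).
\]
Apply Lemma~\ref{l:small}(ii) to the competitors $(T^j)$ and $(v_k^j)$. Since
$Dv_k^j(z+\rho y)=Dw^j(y)$, a change of variables in each small cube gives
\[
f(x_0,\ba,\bL)\le\int_{C_1}f(x_0,\ba,Dw^1,\dots,Dw^J)+2\,\omega(r).
\]
Letting $r\downarrow0$ we obtain \eqref{e:qc}. The proof of Theorem~\ref{t:main} is
complete.\qed

\appendix

\section{Equi-integrability is needed for $p=1$}\label{a:p1}

Let $Q=1$, $m=n=2$ and $\Omega=(0,1)^2$. In this case Definition~\ref{d:qc} is Morrey's
quasiconvexity in the gradient variable. Semicontinuity along sequences that are merely
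bounded in $W^{1,1}$ is known under further hypotheses, which include a continuity
condition on $f$ that is uniform for large gradients \cite{FM}. Continuity alone is not
enough.

\begin{propos}
There are a continuous integrand $f(x,y,A)$, quasiconvex in $A$ and with
$0\le f\le C|A|$, and Lipschitz maps $u_k,u:\Omega\to\R^2$, such that $u_k\to u$
uniformly and
\[
\int_\Omega|Du_k|\le3,\qquad F(u_k)=\tfrac78,\qquad F(u)=1 .
\]
\end{propos}

\begin{proof}
By \cite{Zh} (see also \cite{Mu}) there is a continuous quasiconvex function
$H:\R^{2\times2}\to\R$ which is not convex and satisfies $|H(A)|\le C(1+|A|)$. A
sufficiently fine mollification keeps these properties, so we may take $H$ smooth. As
$H$ is not convex, there are matrices $A_0,B$ and a number $\gamma>0$ such that
\[
G(A):=\gamma\,\big(H(A_0+BA)-H(A_0)-DH(A_0)\cdot(BA)\big)
\]
equals $-1$ at the identity matrix $I$. The function $G$ is quasiconvex, because
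$B\,Dw=D(Bw)$, and it satisfies $|G(A)|\le C\min\{|A|,|A|^2\}$.

\emph{The maps.} Let $U_k:=\bigcup_{i=0}^{k-1}\big(\frac ik,\frac ik+\frac1{k^2}\big)$
and $\phi_k(t):=k\,|U_k\cap(0,t)|$. Then $|U_k|=1/k$ and $|\phi_k(t)-t|\le1/k$ on
$[0,1]$. Choose $\zeta_k\in C^1_c(U_k,[0,1])$ equal to $1$ on an open set of measure at
least $1/(2k)$, and put
\[
\psi_k(x):=k\,\zeta_k(x_1)\,\dist\big(x_2,N_k^{-1}\mathbb Z\big),
\]
where the integer $N_k$ is so large that $\psi_k\le4^{-k}$ and $|\de_1\psi_k|\le1$.
Define
\[
u_k(x):=\big(\phi_k(x_1),\,4^{-k}+\psi_k(x)\big),\qquad u(x):=(x_1,0).
\]
Then $u_k\to u$ uniformly, and each of the three nonzero entries of $Du_k$ has $L^1$
norm at most $1$. Moreover, $Du_k=kI$ on an open set $E_k\subset\Omega$ with
$|E_k|\ge1/(4k)$.

\emph{The integrand.} Choose $\theta_k\in C_c(E_k,[0,1])$ with $\int\theta_k=1/(8k)$.
Choose also functions $\eta_k\in C_c((0,\infty),[0,1])$ with pairwise disjoint supports
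and $\eta_k=1$ on $[4^{-k},2\cdot4^{-k}]$. Set
\[
f(x,y,A):=\max\Big\{0,\ A_{11}+\sum_{k\ge1}\theta_k(x)\,\eta_k(y_2)\,k\,G(A/k)\Big\}.
\]
At each $(x,y)$ at most one term of the series is nonzero, and
$|k\,G(A/k)|\le C\min\{|A|,|A|^2/k\}$. Hence the series converges locally uniformly,
$f$ is continuous and $0\le f\le C|A|$. As a maximum of two quasiconvex functions,
$f(x,y,\cdot)$ is quasiconvex.

Since $\eta_k(0)=0$ for all $k$, we have $F(u)=1$. The second component of $u_k$ takes
values in $[4^{-k},2\cdot4^{-k}]$, and $Du_k=kI$ wherever $\theta_k\ne0$. Therefore
$f(x,u_k,Du_k)=\phi_k'(x_1)-k\,\theta_k(x)$ a.e., and $F(u_k)=1-\frac18$.
\end{proof}

\end{document}
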